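\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Abelian Cayley Sparsifiers from Random Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

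\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Basu, Kothari, Meka and Tudose \cite{BKMT26} that every weighted Cayley graph over a finite abelian group $G$ has an $\eps$-spectral sparsifier that is a Cayley graph with $O(\eps^{-2}\log|G|)$ generators, and that one can be found in randomized polynomial time. The construction gives each generator a random cost, takes the cheapest reweighting that nearly preserves all eigenvalues, and repeats.

We keep the character symmetry idea of the original proof. The two theorems that it imports from Reis and Rothvoss \cite{RR26}, on symmetrizing a convex body and on partial coloring, are no longer needed. Apart from textbook linear programming, the only outside tool is the Brunn--Minkowski inequality.
\end{abstract}

\section{Introduction}

A sparsifier of a graph is a reweighted subgraph with few edges that can stand in for the original. Bencz\'ur and Karger \cite{BK96} constructed sparsifiers that preserve all cuts. Later work preserved the whole Laplacian quadratic form \cite{ST11,SS11}, eventually with $O(n/\eps^2)$ edges on $n$ vertices \cite{BSS14}. When the input is a Cayley graph, one can ask that the sparsifier be a Cayley graph as well. Its size is then measured by the number of generators.

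\begin{definition}[Cayley Graphs]
Let $G$ be a finite group, let $S\subseteq G$ be closed under inverses, and let $w:S\to\R_{\ge0}$ be \emph{symmetric}, meaning that $w(s)=w(s^{-1})$. The graph $\Cay(G,S,w)$ has vertex set $G$ and joins $g$ to $gs$ by an edge of weight $w(s)$, for all $g\in G$ and $s\in S$.
\end{definition}

\begin{definition}[Cayley Sparsification]
Let $L$ and $L'$ be the Laplacians of $\Cay(G,S,w)$ and $\Cay(G,S',w')$. The second graph is an \emph{$\eps$-Cayley sparsifier} of the first if $(1-\eps)L\preceq L'\preceq(1+\eps)L$ in the positive semidefinite order.
\end{definition}

The first bounds for this problem lost logarithmic factors.

\begin{theorem}[Earlier Bounds]
Weighted Cayley graphs over $\F_2^n$ have $\eps$-Cayley sparsifiers with $\eps^{-2}n(\log n)^{O(1)}$ generators \cite{KPS24,KPS25}. Unweighted Cayley graphs over any finite group $G$ have $\eps$-Cayley sparsifiers with $O(\eps^{-2}\log^4|G|)$ generators \cite{HLMPZ26,BKLM26}.
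\end{theorem}

For abelian groups, Basu, Kothari, Meka and Tudose removed the losses. The purpose of this note is a simpler proof of their theorem.

\begin{theorem}[Optimal Abelian Cayley Sparsification \cite{BKMT26}]\label{thm:main}
Let $G$ be a finite abelian group and let $\eps\in(0,1)$. Every weighted Cayley graph $\Cay(G,S,w)$ has an $\eps$-Cayley sparsifier $\Cay(G,S',w')$ with $S'\subseteq S$ and
\[
|S'|=O(\eps^{-2}\log|G|).
\]
A randomized algorithm finds $(S',w')$ in time $\poly(|G|,\eps^{-1})$.
\end{theorem}

\begin{remark}
The implied constant is absolute, and in particular does not depend on $w$. The factor $\log|G|$ is necessary \cite{BKLM26,BKMT26}. For $G=\F_2^n$ the theorem gives sparsifiers of size $O(n/\eps^2)$ for binary linear codes of dimension $n$, through the correspondence in \cite{KPS24}.
\end{remark}

\paragraph{Comparison with the original proof.}
The proof in \cite{BKMT26} follows the work of Reis and Rothvoss on $\ell_1$ sparsifiers \cite{RR26}. Each round of it has three steps.
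\begin{enumerate}
\item Character symmetry shows that many reweightings increase no eigenvalue.
\item The symmetrizer theorem of \cite{RR26} converts this one-sided information into a volume lower bound for the body of two-sided approximations. Its proof uses Brunn's concavity principle, a separating hyperplane, and a dyadic decomposition of the coordinates with a tail bound on each block.
\item A partial coloring theorem for symmetric bodies of volume $c^m$, valid for every constant $c>0$ \cite{RR23,RR26}, finds a point of a dilate of that body which deletes many generators.
\end{enumerate}
We retain the first step and reprove it in Lemma~\ref{lem:symmetry}. The other two, which are cited without proof in \cite{BKMT26}, are replaced by one application of linear programming duality and two volume inequalities of a few lines each. The gain comes from working in the dual. There the upper and lower constraints contribute a \emph{difference} of convex sets, whose volume is easy to bound, where the primal has an \emph{intersection}.

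\paragraph{Related techniques.}
Optimizing a random linear objective is the method of Eldan and Singh \cite{ES18} for partial coloring, and the union bound over the tight coordinates goes back to Rothvoss \cite{Rot17}. Both assume a symmetric body already known to be large, which is the assumption we avoid. Hopkins, Raghavendra and Shetty \cite{HRS22} use duality in a similar spirit, deriving a compression of a random vector from the failure of partial coloring. Vaughn \cite{Vau26} recently gave an elementary partial coloring argument for sums of positive semidefinite matrices. Its size bound is linear in the rank, which here can be $|G|-1$.

\section{Preliminaries}

\paragraph{Groups and Characters.}
From now on $G$ is an abelian group of order $N\ge2$, written additively (the trivial group needs no generators). Its $N$ characters, the homomorphisms from $G$ to the complex unit circle, form a group $\widehat G$ under pointwise multiplication. The identity is the constant character $1$, and the inverse of $\chi$ is $\overline\chi$. Put $\lambda(\chi,s):=1-\Ree\chi(s)$. Then $\lambda(\chi,s)=\lambda(\chi,-s)\ge0$.

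\paragraph{Graph Laplacians.}
We extend weight functions by zero to all of $G$. For any $w:G\to\R_{\ge0}$, symmetric or not, let
\[
\Lambda_w(\chi):=\sum_{s\in G}w(s)\lambda(\chi,s).
\]
We write $w'\approx_\eps w$ if $(1-\eps)\Lambda_w(\chi)\le\Lambda_{w'}(\chi)\le(1+\eps)\Lambda_w(\chi)$ for all $\chi\in\widehat G$.

\begin{fact}[Eigenvalues]\label{fact:eig}
For symmetric $w$, the characters are an orthogonal eigenbasis of the Laplacian of $\Cay(G,S,w)$, and $\chi$ has eigenvalue $\Lambda_w(\chi)$. Hence a symmetric $w'$ defines an $\eps$-Cayley sparsifier exactly when $w'\approx_\eps w$.
\end{fact}

\paragraph{Linear Programming.}
We write $\1$ for the all-ones vector, $\odot$ for the coordinatewise product, and $x_T$ for the restriction of $x$ to the coordinates in $T$. Rational linear programs can be solved exactly in polynomial time, and they satisfy the following; see \cite{Sch86} for both statements.

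\begin{fact}[Duality and Complementary Slackness]\label{fact:lp}
If $y$ is optimal for the real linear program $\min\{\ip{c}{y}:Ay\ge h,\ y\ge0\}$, then there is $p\ge0$ with $\ip{h}{p}=\ip{c}{y}$ and $A^{\top}p\le c$, where equality holds in every coordinate in $\supp(y)$.
\end{fact}

\paragraph{Convex Geometry.}
Let $B$ be the Euclidean unit ball in $\R^k$. The standard Gaussian density is at least $(2\pi e)^{-k/2}$ on $\sqrt k\,B$, so
\begin{equation}\label{eq:ball}
\vol(\sqrt k\,B)\le(2\pi e)^{k/2}.
\end{equation}
The \emph{polar} of a closed convex cone $D\subseteq\R^k$ is $D^\circ:=\{x:\ip{x}{a}\le0\text{ for all }a\in D\}$. The \emph{solid angle} of $D$ is $\omega(D):=\vol(D\cap B)/\vol(B)$. By rotation invariance, it is also the probability that a standard Gaussian vector lies in $D$.

\begin{fact}[Brunn--Minkowski; see \cite{Gar02}]\label{fact:bm}
Nonempty compact convex sets $K,K'\subseteq\R^k$ satisfy $\vol(K+K')^{1/k}\ge\vol(K)^{1/k}+\vol(K')^{1/k}$.
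\end{fact}

We also use a weak form of the Rogers--Shephard inequality \cite{RS57}. The proof below is that of Ruzsa's triangle inequality (see \cite{TV06}).

\begin{fact}[Difference Sets]\label{fact:diff}
A nonempty compact convex set $K\subseteq\R^k$ satisfies $\vol(K-K)\le4^k\vol(K)$, where $K-K:=\{a-b:a,b\in K\}$.
\end{fact}
\begin{proof}
If $\vol(K)=0$, then $K$ and $K-K$ each lie in a hyperplane, so assume $\vol(K)>0$. For $z=a-b$ with $a,b\in K$, the set $2K\cap(z+2K)$ contains $a+K$. Hence
\[
\vol(K-K)\vol(K)\le\int_{\R^k}\vol\bigl(2K\cap(z+2K)\bigr)\,dz=\vol(2K)^2=4^k\vol(K)^2.\qedhere
\]
\end{proof}

\section{Proof Overview}

As in \cite{RR26,BKMT26}, we shrink the support geometrically, so the task is to carry out one round. Fix a nonzero $w:G\to\R_{\ge0}$, not necessarily symmetric, and let $S:=\supp(w)$ and $m:=|S|$. Each character gives a vector
\[
v_\chi:=\bigl(w(s)\lambda(\chi,s)\bigr)_{s\in S}\in\R_{\ge0}^S,
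\]
with $\|v_\chi\|_1=\Lambda_w(\chi)$ and $\ip{v_\chi}{y}=\Lambda_{y\odot w}(\chi)$ for $y\in\R^S_{\ge0}$. Given costs $c\in[1,2]^S$ and a tolerance $\delta>0$, consider the linear program
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimize}\quad&\ip{c}{y}\quad\text{over }y\in\R_{\ge0}^S\\
\text{subject to}\quad&(1-\delta)\|v_\chi\|_1\le\ip{v_\chi}{y}\le(1+\delta)\|v_\chi\|_1\quad\text{for all }\chi\in\widehat G.
\end{aligned}
\end{equation}
The constraints say that $y\odot w\approx_\delta w$. The point $y=\1$ is feasible and the objective is nonnegative, so an optimum exists. For random costs it is sparse.

\begin{theorem}[Halving the Support]\label{thm:halving}
Let $C:=2^{15}$ and $\delta\ge C\sqrt{(\ln N)/m}$, and let $c$ be uniform in $[1,2]^S$. With probability at least $3/4$, every optimal solution of \eqref{eq:lp} has at most $m/2$ nonzero coordinates.
\end{theorem}

To see why, define for each nonempty $T\subseteq S$
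\[
D_T:=\Bigl\{\sum_{\chi\in\widehat G}p_\chi\,(v_\chi)_T:\ p\ge0\Bigr\}\subseteq\R_{\ge0}^T,
\qquad K_T:=D_T\cap[0,1]^T.
\]
By duality, $c$ agrees on the support of an optimal $y$ with a difference $a-b$ of two vectors in $D_S$. The slack $\delta$ forces the average entry of $a+b$ to be $O(1/\delta)$. If the support is large, then $c_T$ therefore lies in an $O(1/\delta)$-dilate of $K_T-K_T$ for some large $T$. This is unlikely, because these sets are tiny.

\begin{theorem}[Volume Estimate]\label{thm:volume}
For every $T\subseteq S$ of size $k\ge1$,
\[
\vol(K_T-K_T)\le\Bigl(24\sqrt{(\ln N)/k}\Bigr)^k.
\]
\end{theorem}

\paragraph{Bounding the volume.}
Character symmetry shows that the polar of $D_T$ has solid angle at least $1/N$. A cone with so large a polar must be narrow, by the Brunn--Minkowski inequality. Thus $K_T$ is small, and by Fact~\ref{fact:diff} so is $K_T-K_T$.

\section{Proof of Theorem~\ref{thm:main}}

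We begin with the tradeoff between a cone and its polar. It is a conic version of the argument by which Arias-de-Reyna, Ball and Villa \cite{ABV98} derive concentration on the sphere from the Brunn--Minkowski inequality.

\begin{proposition}\label{prop:polar}
Every closed convex cone $D\subseteq\R^k$ satisfies $\omega(D)^{2/k}+\omega(D^\circ)^{2/k}\le1$.
\end{proposition}
\begin{proof}
Let $\alpha:=\omega(D)^{1/k}$ and $\beta:=\omega(D^\circ)^{1/k}$. For $a\in D$ and $x\in D^\circ$ we have $\|a+x\|_2^2\le\|a\|_2^2+\|x\|_2^2$, so
\[
(D\cap\alpha B)+(D^\circ\cap\beta B)\subseteq\sqrt{\alpha^2+\beta^2}\,B.
\]
The two summands have volumes $\alpha^{2k}\vol(B)$ and $\beta^{2k}\vol(B)$. Fact~\ref{fact:bm} gives $\alpha^2+\beta^2\le\sqrt{\alpha^2+\beta^2}$, and hence $\alpha^2+\beta^2\le1$.
\end{proof}

The group structure enters through the next lemma. It is the symmetry argument of \cite{BKMT26}, with Gaussian variables in place of uniform ones.

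\begin{lemma}\label{lem:symmetry}
For every nonempty $T\subseteq S$ we have $\omega(D_T^\circ)\ge1/N$.
\end{lemma}
\begin{proof}
Let $X,Y$ be independent standard Gaussian vectors in $\R^T$. Put $Z_s:=X_s+iY_s$ and
\[
F(\chi):=\Ree\sum_{s\in T}w(s)Z_s\chi(s).
\]
For any $\psi\in\widehat G$, replacing each $Z_s$ by $Z_s\psi(s)$ preserves the law of $Z$ and turns $F(\chi)$ into $F(\psi\chi)$. So all $N$ characters are equally likely to be a minimizer of $F$. Some character always is one, so the trivial character is a minimizer with probability at least $1/N$. In that event, for every $\chi$,
\[
\ip{X}{(v_\chi)_T}=F(1)-\tfrac12\bigl(F(\chi)+F(\overline\chi)\bigr)\le0,
\]
which says that $X\in D_T^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The cone $D_T$ is finitely generated and therefore closed. Proposition~\ref{prop:polar} and Lemma~\ref{lem:symmetry} give $\omega(D_T)^{2/k}\le1-N^{-2/k}\le2(\ln N)/k$. Since $K_T\subseteq D_T\cap\sqrt k\,B$, inequality \eqref{eq:ball} yields
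\[
\vol(K_T)\le\omega(D_T)\,(2\pi e)^{k/2}\le\Bigl(\frac{4\pi e\ln N}{k}\Bigr)^{k/2}\le\Bigl(6\sqrt{(\ln N)/k}\Bigr)^k.
\]
Now apply Fact~\ref{fact:diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Let $y$ be optimal. Fact~\ref{fact:lp} provides multipliers $p_\chi\ge0$ for the lower constraints and $q_\chi\ge0$ for the upper ones. Put $a:=\sum_\chi p_\chi v_\chi$ and $b:=\sum_\chi q_\chi v_\chi$. The $\ell_1$ norm is additive on nonnegative vectors, so the conclusion of Fact~\ref{fact:lp} reads
\[
a-b\le c\ \text{ with equality on }\supp(y),
\qquad
(1-\delta)\|a\|_1-(1+\delta)\|b\|_1=\ip{c}{y}\ge0.
\]
Rearranging the second relation and then using the first,
\begin{equation}\label{eq:mass}
\delta\|a+b\|_1\le\|a\|_1-\|b\|_1=\ip{a-b}{\1}\le\ip{c}{\1}\le2m.
\end{equation}
In particular, fewer than $m/4$ coordinates have $a_s+b_s>8/\delta$.

Suppose that $|\supp(y)|>m/2$. Then $\supp(y)$ contains a set $T$ of size $k:=\lceil m/4\rceil$ on which $a_s,b_s\le8/\delta$. As $a_T,b_T\in D_T$, we obtain
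\[
c_T=a_T-b_T\in\tfrac8\delta\,(K_T-K_T).
\]
For a fixed $T$, the set on the right does not depend on $c$, and $c_T$ is uniform in a cube of volume $1$. So this membership has probability at most $(8/\delta)^k\vol(K_T-K_T)$. There are at most $2^m\le16^k$ choices of $T$, and $\sqrt{(\ln N)/k}\le2\delta/C$. By Theorem~\ref{thm:volume}, the probability that the membership holds for some $T$ is at most
\begin{equation}\label{eq:union}
\Bigl(16\cdot\frac8\delta\cdot24\cdot\frac{2\delta}{C}\Bigr)^k=\Bigl(\frac3{16}\Bigr)^k\le\frac14.\qedhere
\end{equation}
\end{proof}

It remains to iterate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M:=(16C/\eps)^2\ln N$ and $w_0:=w$. While $m_t:=|\supp(w_t)|$ exceeds $M$, do the following. Solve \eqref{eq:lp} for $w_t$ with $\delta_t:=C\sqrt{(\ln N)/m_t}$, drawing fresh costs until the solution $y$ has at most $m_t/2$ nonzero coordinates. Then set $w_{t+1}:=y\odot w_t$. We will use only that $w_{t+1}\approx_{2\delta_t}w_t$, which leaves room for rounding.

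The process stops after $r\le\log_2N$ rounds. For $t<r$ we have $m_t>2^{r-1-t}M$, so
\[
\sum_{t<r}2\delta_t\le\frac\eps8\sum_{j\ge0}2^{-j/2}\le\frac\eps2.
\]
Thus $\prod_{t<r}(1-2\delta_t)\ge1-\eps/2$ and $\prod_{t<r}(1+2\delta_t)\le e^{\eps/2}\le1+\eps$, which gives $w_r\approx_\eps w$.

Finally, let $w'(s):=\frac12(w_r(s)+w_r(-s))$ and $S':=\supp(w')$. Then $w'$ is symmetric, $\Lambda_{w'}=\Lambda_{w_r}$, and $|S'|\le2M$. The original generating set is symmetric, so it contains $S'$. By Fact~\ref{fact:eig}, $\Cay(G,S',w')$ is the required sparsifier.

By Theorem~\ref{thm:halving}, the algorithm solves $O(\log N)$ linear programs in expectation, each with at most $N$ variables and $2N$ constraints besides nonnegativity. The next paragraph checks that their coefficients can be rounded to $\poly(N)$ bits, which completes the running time bound.
\end{proof}

\paragraph{Finite precision.}
This paragraph is needed only for the running time. Consider round $t$, and write $m=m_t$, so that $m>2^{37}$ and $\delta_t\ge2^{14}/\sqrt m$. Let $\tau:=2^{-m^2}$, and take for $\delta$ a rational number of $O(\log m)$ bits in $[\delta_t,\frac32\delta_t]$. Discard the zero vectors $v_\chi$ and scale the others to have $\|v_\chi\|_1=1$. This changes neither \eqref{eq:lp} nor the cones $D_T$. Compute nonnegative rational vectors $\tilde v_\chi$ with $\poly(m)$-bit entries such that $\|\tilde v_\chi\|_1=1$ and $\|\tilde v_\chi-v_\chi\|_1\le\tau$. This takes polynomial time, since every nonzero $\lambda(\chi,s)$ is at least $8/N^2$. Let $\tilde c$ be $c$ rounded down to multiples of $\tau$; the algorithm samples only $\tilde c$. Solve \eqref{eq:lp} exactly with the data $\tilde v_\chi$ and $\tilde c$.

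\emph{Accuracy.} The optimum satisfies $\|y\|_1\le\ip{\tilde c}{y}\le\ip{\tilde c}{\1}\le2m$. It therefore meets the true constraints with tolerance $\delta+2m\tau\le2\delta_t$.

\emph{Sparsity.} Apply the duality argument to the rounded program. Inequality \eqref{eq:mass} gives $\sum_\chi(p_\chi+q_\chi)\le2m/\delta$. So replacing each $\tilde v_\chi$ by $v_\chi$ moves $a$ and $b$ by at most $2m\tau/\delta$ in total $\ell_1$ norm. If $|\supp(y)|>m/2$, it follows that for some $T$ of size $k=\lceil m/4\rceil$,
\[
c_T\in\tfrac9\delta\,(K_T-K_T)+[-\rho,\rho]^T,\qquad\rho:=\tau+2m\tau/\delta\le m^2\tau.
\]
This set lies in an axis-parallel cube of side $m$. Add the $k$ segments that make up $[-\rho,\rho]^T$ one at a time. Each increases the volume by $2\rho$ times the volume of a coordinate projection, hence by at most $2\rho m^{k-1}$. The bound \eqref{eq:union} on the failure probability thus becomes
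\[
\Bigl(\frac98\cdot\frac3{16}\Bigr)^k+2^m\cdot2k\rho\,m^{k-1}\le\frac14+2^{m+1}m^{m+2}2^{-m^2}\le\frac12.
\]

Each round lengthens the weights by $\poly(N)$ bits. The expected running time is therefore polynomial in $N$ and the length of the input. The output is always correct, and capping each round at $O(\log N)$ attempts gives a worst-case polynomial algorithm that succeeds with high probability.

\section{Acknowledgments}

Theorem~\ref{thm:main} and the idea of Lemma~\ref{lem:symmetry} are due to \cite{BKMT26}. The geometric schedule of tolerances is standard and is used in \cite{RR26,BKMT26}. The contribution of this note is Theorem~\ref{thm:halving} and its proof through the volume of the dual cone.

\paragraph{AI Acknowledgment.} The argument was found and written up by an AI system.

\begin{thebibliography}{HLMPZ26}
\small

\bibitem[ABV98]{ABV98} J.~Arias-de-Reyna, K.~Ball and R.~Villa. Concentration of the distances in finite dimensional normed spaces. \emph{Mathematika} 45:245--252, 1998.

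\bibitem[BK96]{BK96} A.~A.~Bencz\'ur and D.~R.~Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. \emph{STOC}, 47--55, 1996.

\bibitem[BKLM26]{BKLM26} A.~Basu, P.~K.~Kothari, Y.~P.~Liu and R.~Meka. Sparsifying sums of positive semidefinite matrices. \emph{SODA}, 6042--6064, 2026.

\bibitem[BKMT26]{BKMT26} A.~Basu, P.~K.~Kothari, R.~Meka and S.~Tudose. Optimal sparsifiers for abelian Cayley graphs. arXiv:2607.08261, 2026.

\bibitem[BSS14]{BSS14} J.~Batson, D.~A.~Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM Review} 56(2):315--334, 2014.

\bibitem[ES18]{ES18} R.~Eldan and M.~Singh. Efficient algorithms for discrepancy minimization in convex sets. \emph{Random Structures \& Algorithms} 53(2), 2018. arXiv:1409.2913.

\bibitem[Gar02]{Gar02} R.~J.~Gardner. The Brunn--Minkowski inequality. \emph{Bull. Amer. Math. Soc.} 39:355--405, 2002.

\bibitem[HLMPZ26]{HLMPZ26} J.-T.~Hsieh, D.~Z.~Lee, S.~Mohanty, A.~Putterman and R.~Y.~Zhang. Sparsifying Cayley graphs on every group. \emph{SODA}, 6029--6041, 2026.

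\bibitem[HRS22]{HRS22} S.~B.~Hopkins, P.~Raghavendra and A.~Shetty. Matrix discrepancy from quantum communication. \emph{STOC}, 2022. arXiv:2110.10099.

\bibitem[KPS24]{KPS24} S.~Khanna, A.~Putterman and M.~Sudan. Code sparsification and its applications. \emph{SODA}, 5145--5168, 2024.

\bibitem[KPS25]{KPS25} S.~Khanna, A.~Putterman and M.~Sudan. Efficient algorithms and new characterizations for CSP sparsification. \emph{STOC}, 407--416, 2025.

\bibitem[Rot17]{Rot17} T.~Rothvoss. Constructive discrepancy minimization for convex sets. \emph{SIAM J. Comput.} 46(1):224--234, 2017.

\bibitem[RR23]{RR23} V.~Reis and T.~Rothvoss. Vector balancing in Lebesgue spaces. \emph{Random Structures \& Algorithms} 62(3):667--688, 2023.

\bibitem[RR26]{RR26} V.~Reis and T.~Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.

\bibitem[RS57]{RS57} C.~A.~Rogers and G.~C.~Shephard. The difference body of a convex body. \emph{Arch. Math.} 8:220--233, 1957.

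\bibitem[Sch86]{Sch86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[SS11]{SS11} D.~A.~Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40(6):1913--1926, 2011.

\bibitem[ST11]{ST11} D.~A.~Spielman and S.-H.~Teng. Spectral sparsification of graphs. \emph{SIAM J. Comput.} 40(4):981--1025, 2011.

\bibitem[TV06]{TV06} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem[Vau26]{Vau26} T.~Vaughn. Linear-size spectral sparsification by sign descent. arXiv:2611.27907, 2026.

\end{thebibliography}
\end{document}
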